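\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\title[The Martin boundary of a free product: a short proof]{The Martin boundary of a free product of abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Ss{\mathbb{S}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Gm{\mathbf{G}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
By a theorem of M.~Dussaule, an irreducible finitely supported random walk on a free product of virtually abelian groups has the geometric boundary as its Martin boundary, and this boundary is minimal.
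The known proofs rest on sharp asymptotics for the Green function of a chain on $\Z^d\times\{1,\dots,N\}$.
We give a short proof which uses no asymptotic estimate.
They are replaced by an exact identity, obtained by cyclically permuting the steps of a path, and by the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the description, due to M.~Dussaule \cite{Dussaule}, of the Martin boundary of a finitely supported random walk on $\Z^{d_1}\star\Z^{d_2}$.
No compatibility between the walk and the free product structure is required.
We work directly with finitely many virtually abelian factors, since the argument is the same.

\subsection{Random walks on free products}

A transient Markov chain compactifies its state space by means of ratios of Green functions.
When the state space is a group with a natural geometric boundary, one would like to know whether the two compactifications agree.
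Both are defined in Sections~\ref{SecMartin} and~\ref{SecGeometric}.

For a non-centered walk on $\Z^d$, P.~Ney and F.~Spitzer \cite{NeySpitzer} obtained a sphere at infinity, as a consequence of an asymptotic equivalent of the Green function.
Another derivation of this equivalent, following M.~Babillot \cite{Babillot}, can be found in \cite[Section~25]{WoessBook}.
I.~Ignatiouk-Robert \cite{Ignatiouk} later recovered the sphere without the equivalent, by combining large deviations with a ratio limit theorem.

For finitely supported walks on free groups, Y.~Derriennic \cite{Derriennic} obtained the space of ends, and A.~Ancona \cite{Ancona} extended this to hyperbolic groups and their Gromov boundary.
Free products of abelian groups mix the two behaviours.
W.~Woess \cite{WoessFree} treated walks which move in one factor at a time, and the general case is the main result of \cite{Dussaule}.
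We prove it in the following form, which contains Theorems~1.1 and~1.1' of that paper.

\begin{theorem}\label{thmfree}
Let $\Gamma=\Gamma_1\star\dots\star\Gamma_q$, $q\geq 2$, be a free product of non-trivial finitely generated virtually abelian groups, other than $\Z/2\Z\star\Z/2\Z$.
For every irreducible finitely supported random walk on $\Gamma$, the Martin compactification is the $\mathrm{CAT}(0)$ compactification, and all its boundary points are minimal.
\end{theorem}

As in \cite{Dussaule}, we observe the walk during its visits to a neighborhood of a factor.
This leads to a chain on a thickened lattice, and most of the difficulty lies in the next statement.

\begin{theorem}\label{thmlattice}
Let $p$ be an irreducible, $\Z^d$-invariant, finitely supported kernel on $\Z^d\times\{1,\dots,N\}$, $d\geq1$.
Suppose that $p$ is either strictly sub-Markov, or Markov and non-centered.
Then its Martin compactification is the $\mathrm{CAT}(0)$ compactification, and all its boundary points are minimal.
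\end{theorem}

In \cite{Dussaule}, Theorem~\ref{thmlattice} is deduced from Green function asymptotics.
These come from a weighted local limit theorem, uniform over a family of exponential tilts, which in turn requires Fourier analysis and spectral perturbation theory.
T.~Ballu \cite{Ballu} gave a second proof of the asymptotics in the Markov case, by a dyadic splitting of Fourier integrals.
The extension of Theorem~\ref{thmfree} to relatively hyperbolic groups by M.~Dussaule, I.~Gekhtman, V.~Gerasimov and L.~Potyagailo \cite{DGGP} takes the lattice results of \cite{Dussaule} as an input.

\medskip
Our argument is easiest to describe when $N=1$.
The steps of a path from $0$ to $y$ can be permuted without changing its weight.
So, for the walk conditioned to end at $y\neq 0$, the mean of the first step points \emph{exactly} towards $y$.
In terms of the Martin kernel,
$$\sum_{s\in\Z^d}p(0,s)K(s,y)\,s\in\R_+y .$$
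When $y$ goes to infinity in a direction $\theta$, this constraint passes to the limit.
The harmonic functions which satisfy it at every point form a closed translation invariant cone.
This cone contains only one exponential up to scaling, so by the maximum principle it is a half-line.
Hence the Martin kernels converge.
When $N>1$, only cyclic permutations are available, and it suffices to take a trace.

The boundary of the free product has points of two kinds.
\begin{itemize}
\item Points at infinity of a coset of a factor are reduced to Theorem~\ref{thmlattice}. This reduction is the one of \cite{Dussaule}.
\item For infinite words, we use Derriennic's transitional sets, as is done in \cite{Dussaule}. Instead of contracting the Hilbert metric, we use the classical comparison argument of \cite{Ancona}, which yields convergence and minimality together.
\end{itemize}

Beyond basic facts on Markov chains, the proof of Theorem~\ref{thmfree} quotes only the Perron--Frobenius theorem and the transience of irreducible walks on non-amenable groups.
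It does not even need the integral representation of harmonic functions.
The new point is the use of the cyclic identity (Lemma~\ref{lemcyclic}) to identify limits of Martin kernels; we have not found this in the literature.
The sources of the other lemmas are indicated where they appear.
The method does not give the Green function asymptotics of \cite{Dussaule,Ballu}, and we do not consider kernels of infinite support.

\subsection{Markov chains and Martin boundary}\label{SecMartin}

Let $E$ be a countable set with a base point $o$, and let $p:E\times E\to\R_+=[0,\infty)$ be a kernel, with powers $p^{(n)}$.
All our kernels are \emph{finitely supported}, meaning that each $p(x,\cdot)$ has finite support, and \emph{irreducible}, meaning that for all $x,y$ some $p^{(n)}(x,y)$ is positive.
The kernel is \emph{sub-Markov} if all its row sums are at most $1$.
It is then \emph{Markov} if they all equal $1$, and \emph{strictly sub-Markov} otherwise.
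A function $h$ is \emph{harmonic} if $ph=h$.
A positive harmonic function $h$ is \emph{minimal} if the only harmonic functions $f$ with $0\leq f\leq h$ are multiples of $h$.

If $h\geq0$ and $ph\leq h$, we have the Harnack inequality
\begin{equation}\label{eqHarnack}
h(x)\geq p^{(n)}(x,x')\,h(x').
\end{equation}
It has two consequences.
A non-negative harmonic function which vanishes at one point is zero (the \emph{maximum principle}).
The non-negative harmonic functions with $h(o)=1$ form a compact set for pointwise convergence.

Suppose that $p$ is transient, so that $G=\sum_{n\geq0}p^{(n)}$ is finite, and put
$$K(x,y)=\frac{G(x,y)}{G(o,y)}.$$
By \eqref{eqHarnack}, the family of functions $K(\cdot,y)$ is relatively compact.
Its limit points as $y$ leaves every finite set are positive harmonic functions.
A metrizable compactification $E\cup\partial E$ of the discrete set $E$ is the \emph{Martin compactification} when the following two properties hold (see \cite{Sawyer} or \cite[Section~24]{WoessBook}).
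\begin{enumerate}
\item For each $\xi\in\partial E$ there is a function $K_\xi$ such that $K(\cdot,y_n)\to K_\xi$ pointwise whenever $y_n\in E$ tends to $\xi$.
\item The functions $K_\xi$, $\xi\in\partial E$, are pairwise distinct.
\end{enumerate}
Since $E$ is dense, the first property makes $\xi\mapsto K_\xi(x)$ continuous.
A point $\xi$ is called minimal if $K_\xi$ is.

\subsection{Geometric $\mathrm{CAT}(0)$ boundaries}\label{SecGeometric}

We use the compactifications of \cite[Section~1.3]{Dussaule}; see also \cite{Dahmani}.
The boundary of $\Z^d\times\{1,\dots,N\}$ is the unit sphere $\Ss^{d-1}$, and $(y_n,j_n)$ tends to $\theta$ if $\|y_n\|\to\infty$ and $y_n/\|y_n\|\to\theta$.
If $\Gamma_i$ is infinite, it has a finite index subgroup $\Z^d$ with $d\geq1$.
Choosing coset representatives $t_j$ and identifying $yt_j$ with $(y,j)$ defines a boundary sphere $\partial\Gamma_i$.
If $\Gamma_i$ is finite, $\partial\Gamma_i$ is empty.

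Each element of $\Gamma=\Gamma_1\star\dots\star\Gamma_q$ is uniquely a \emph{word} $g_1\cdots g_l$, whose \emph{letters} are non-trivial elements of the factors, consecutive letters lying in different factors.
The empty word is the neutral element $e$.
The words $g_1\cdots g_k$, $k\leq l$, are the \emph{prefixes} of $g_1\cdots g_l$.
The $\mathrm{CAT}(0)$ boundary of $\Gamma$ consists of the following points.
\begin{itemize}
\item The infinite words $\xi=g_1g_2\cdots$. A sequence $y_n$ tends to $\xi$ if each prefix of $\xi$ is a prefix of $y_n$ for large $n$.
\item The points $w\theta$, where $\theta\in\partial\Gamma_i$ and the word $w$ does not end with a letter of $\Gamma_i$. A sequence $y_n$ tends to $w\theta$ if, for large $n$, it has a prefix $wa_n$ with $a_n\in\Gamma_i$, and $a_n\to\theta$. We regard $\theta$ as the last letter of $w\theta$.
\end{itemize}
Adding these points to $\Gamma$ gives a compact metrizable space.

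\medskip
The plan is the following.
Section~\ref{SecTools} contains two tools about positivity.
Sections~\ref{SecLattice} and~\ref{SecFree} identify the Martin compactification, for thickened lattices and for free products respectively.
Minimality is proved in Section~\ref{SecMinimal}.

\section{Two tools about positivity}\label{SecTools}

\subsection{The Perron--Frobenius theorem}

A non-negative square matrix $T$ is irreducible if for all $k,j$ some $(T^n)_{kj}$, $n\geq1$, is positive.
We need the following statement, which involves no aperiodicity assumption \cite[Theorems~1.5 and~1.6]{Seneta}.

\begin{theorem}\label{thmPF}
An irreducible non-negative matrix has a right eigenvector with positive entries, unique up to scaling, and likewise on the left.
In both cases the eigenvalue is the spectral radius.
\end{theorem}

\subsection{Invariant cones of harmonic functions}

Consider an irreducible, $\Z^d$-invariant, finitely supported kernel on $\Z^d\times\{1,\dots,N\}$, with base point $o=(0,1)$.
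The translates of a function $h$ are the functions $h^z(x,k)=h(x+z,k)$, $z\in\Z^d$.
We call $h$ an \emph{exponential with exponent} $u\in\R^d$ if $h^z=\mathrm e^{u\cdot z}h$ for all $z$.

\begin{definition}
An \emph{invariant cone} is a set of non-negative harmonic functions which contains a non-zero function and is stable under translations, multiplication by non-negative scalars and pointwise limits.
\end{definition}

The next lemma is a variant of the theorem of G.~Choquet and J.~Deny \cite{ChoquetDeny}.
Its proof, by maximizing over translates, uses a device familiar from Liouville theorems for periodic elliptic equations (see for instance \cite{Rossi}).

\begin{lem}\label{lemcone}
Let $\Cc$ be an invariant cone in which no two positive exponentials have different exponents.
Then all the elements of $\Cc$ are exponentials, with a common exponent.
\end{lem}

\begin{proof}
For $z\in\Z^d$, let $\alpha(z)$ be the supremum of $h^z(x,k)/h(x,k)$ over all non-zero $h\in\Cc$ and all points $(x,k)$.
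After translating and rescaling $h$, we may require $x=0$ and $h(o)=1$.
By compactness, the supremum is therefore attained, by some function $h$.
The harmonic function $\alpha(z)h-h^z$ is non-negative and vanishes at a point, so it is zero.
Consequently
$$\Cc[z]=\{h\in\Cc:\ h^z=\alpha(z)h\}$$
is again an invariant cone.

This construction applies to any invariant cone, so we can repeat it with the canonical basis $e_1,\dots,e_d$.
The resulting invariant cone $\Cc[z][e_1]\cdots[e_d]$ consists of exponentials.
Thus $\Cc[z]$ contains a positive exponential.
By assumption its exponent $u$ does not depend on $z$, and $\alpha(z)=\mathrm e^{u\cdot z}$.
Hence $h^z\leq \mathrm e^{u\cdot z}h$ for all $h\in\Cc$ and all $z$.
Applying this to $h^z$ and $-z$ gives the reverse inequality.
\end{proof}

\section{Sub-Markov chains on a thickened lattice}\label{SecLattice}

In this section, $p$ is as in Theorem~\ref{thmlattice}.
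It is transient.
Indeed, a strictly sub-Markov chain can be killed before it returns to its starting point, and in the non-centered case the law of large numbers applies \cite[Theorem~6.7]{WoessBook}.

\subsection{Harmonic exponentials and their drift}

For $s\in\Z^d$ and $u\in\R^d$, define the $N\times N$ matrices
$$P(s)_{kj}=p\big((0,k),(s,j)\big),\qquad F(u)=\sum_s\mathrm e^{u\cdot s}P(s).$$
Only finitely many $P(s)$ are non-zero, and $F(u)$ is irreducible.
Let $H$ be the set of $u$ for which $F(u)$ has spectral radius $1$.
For $u\in H$, Theorem~\ref{thmPF} provides a positive column $c=c(u)$ and a positive row $\nu=\nu(u)$ with
$$F(u)c=c,\qquad \nu F(u)=\nu,\qquad c_1=1,\qquad \nu c=1 .$$
It also shows that the positive harmonic exponentials are exactly the positive multiples of the functions
$$h_u(x,k)=\mathrm e^{u\cdot x}c(u)_k,\qquad u\in H.$$
The \emph{drift} of $u\in H$ is the vector
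$$m(u)=\sum_s\mathrm e^{u\cdot s}\big(\nu P(s)c\big)\,s\in\R^d .$$
If $p$ is Markov, then $0\in H$, $c(0)$ is the column $\one$ of ones, and $\nu(0)$ is the stationary law of the level.
So $m(0)$ is the mean horizontal displacement, and \emph{non-centered} means $m(0)\neq0$.

The following inequality is a form of the strict convexity which goes back to P.-L.~Hennequin \cite{Hennequin} when $N=1$.
We prove it by the usual entropy argument.

\begin{lem}\label{lemdrift}
Let $u\in H$ and $v\in\R^d$, with $v\neq u$.
If $F(v)b\leq b$ for some positive column $b$, then $(v-u)\cdot m(u)<0$.
\end{lem}

\begin{proof}
Choose a random triple $(k,s,j)$ with probability $\nu_kP(s)_{kj}\mathrm e^{u\cdot s}c_j$.
Then $k$ and $j$ have the same law $(\nu_ic_i)_i$, and $s$ has mean $m(u)$.
Put
$$f(x,k)=\mathrm e^{(v-u)\cdot x}\,\frac{b_k}{c_k},\qquad T=\frac{f(s,j)}{f(0,k)}.$$
We have
$$\mathbb E[T]=\sum_k\nu_kc_k\frac{(F(v)b)_k}{b_k}\leq1,\qquad \mathbb E[\log T]=(v-u)\cdot m(u),$$
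where the second equality holds because $k$ and $j$ have the same law.
Now $\log T\leq T-1$, with equality only when $T=1$.
So the lemma holds unless $T=1$ almost surely.
In that case $f$ would take the same value at both ends of every transition of $p$.
It would then be constant by irreducibility, which is impossible since $v\neq u$.
\end{proof}

\begin{coro}\label{corodrift}
The drift does not vanish on $H$, and $u\mapsto m(u)/\|m(u)\|$ is injective on $H$.
\end{coro}

\begin{proof}
For $u\neq0$, Lemma~\ref{lemdrift} with $v=0$ and $b=\one$ gives $m(u)\neq0$.
If $0\in H$, the equality $\nu(0)(\one-F(0)\one)=0$ forces $p$ to be Markov, and then $m(0)\neq0$ by assumption.
Finally, if $u\neq v$ in $H$ had drifts with the same direction $\theta$, the lemma would give both $(v-u)\cdot\theta<0$ and $(u-v)\cdot\theta<0$.
\end{proof}

\subsection{A cyclic identity}

Let $P_n(z)$ and $\Gm(z)$ be the matrices with entries $p^{(n)}((0,k),(z,j))$ and $G((0,k),(z,j))$.
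Thus
$$P_n(z)=\sum_{s_1+\dots+s_n=z}P(s_1)\cdots P(s_n),\qquad \Gm(z)=\sum_{n\geq0}P_n(z).$$
Isolating the first or the last step gives, for $z\neq0$,
\begin{equation}\label{eqGreen}
\Gm(z)=\sum_sP(s)\Gm(z-s)=\sum_s\Gm(z-s)P(s).
\end{equation}

The next identity is what replaces the asymptotic analysis.
For $N=1$ it reduces to the elementary formula $\mathbb E[X_1\mid S_n]=S_n/n$ for a sum $S_n$ of i.i.d.\ variables $X_i$.
The series on its right-hand side is then the harmonic renewal measure \cite{GOT}, which also arises from cyclic permutations in F.~Spitzer's fluctuation theory \cite{Spitzer}.

\begin{lem}\label{lemcyclic}
For every $z\in\Z^d$,
$$\sum_s\tr\big(P(s)\Gm(z-s)\big)\,s=\Big(\sum_{n\geq1}\frac{\tr P_n(z)}{n}\Big)\,z .$$
In particular, the left-hand side belongs to $\R_+z$.
\end{lem}

\begin{proof}
The trace of $P(s_1)\cdots P(s_n)$ is invariant under cyclic permutations of $(s_1,\dots,s_n)$.
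Therefore
\begin{align*}
\big(\tr P_n(z)\big)\,z&=\sum_{s_1+\dots+s_n=z}\tr\big(P(s_1)\cdots P(s_n)\big)\,(s_1+\dots+s_n)\\
&=n\sum_s\tr\big(P(s)P_{n-1}(z-s)\big)\,s .
\end{align*}
Divide by $n$ and sum over $n\geq1$. The series converge by transience.
\end{proof}

\subsection{Martin compactification}

\begin{prop}\label{proplattice}
For each $\theta\in\Ss^{d-1}$ there is a unique $u=u(\theta)\in H$ such that $m(u)/\|m(u)\|=\theta$.
If $(y_n,j_n)$ tends to $\theta$, then $K(\cdot,(y_n,j_n))$ converges pointwise to $h_{u(\theta)}$.
\end{prop}

\begin{proof}
Let $\Cc$ be the set of maps $M$ from $\Z^d$ to non-negative $N\times N$ matrices such that, for all $x\in\Z^d$,
\begin{gather}
M(x)=\sum_sP(s)M(x+s)=\sum_sM(x+s)P(s),\label{eqM1}\\
\sum_s\tr\big(P(s)M(x+s)\big)\,s\in\R_+\theta .\label{eqM2}
\end{gather}
Take any sequence $(y_n,j_n)$ tending to $\theta$, and put $M_n(x)=\Gm(y_n-x)/\Gm(y_n)_{11}$.
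For all integers $a,b\geq0$ we have
$$\Gm(y_n)_{11}\geq p^{(a)}\big((0,1),(x,k)\big)\ \Gm(y_n-x)_{kj}\ p^{(b)}\big((0,j),(0,1)\big).$$
So, by irreducibility, $M_n(x)$ is bounded for each $x$.
Let $M$ be a pointwise limit of a subsequence.
Apply \eqref{eqGreen} and Lemma~\ref{lemcyclic} with $z=y_n-x$, whose direction tends to $\theta$.
The sums over $s$ are finite, so in the limit we obtain \eqref{eqM1} and \eqref{eqM2}.
Thus $M\in\Cc$ and $M(0)_{11}=1$.

We now show that $\Cc$ is a half-line.
View its elements as functions $(x,k,j)\mapsto M(x)_{kj}$ on the thickened lattice $\Z^d\times\{1,\dots,N\}^2$.
Averaging the two equations in \eqref{eqM1}, we see that they are harmonic for the kernel with moves
\begin{align*}
(x,k,j)&\to(x+s,k',j)\quad\text{of weight }\tfrac12P(s)_{kk'},\\
(x,k,j)&\to(x+s,k,j')\quad\text{of weight }\tfrac12P(s)_{j'j}.
\end{align*}
This kernel is irreducible: moves of the second kind bring $j$ to any value, and moves of the first kind then bring $(x,k)$ to any value.
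Conditions \eqref{eqM1} and \eqref{eqM2} are preserved by translations, scaling and limits, so $\Cc$ is an invariant cone for this kernel.

Let $M(x)=\mathrm e^{u\cdot x}A$ be a positive exponential in $\Cc$.
Then \eqref{eqM1} reads $F(u)A=A=AF(u)$.
By Theorem~\ref{thmPF}, $u\in H$ and $A=t\,c(u)\nu(u)$ with $t>0$.
Since $\tr(P(s)c\nu)=\nu P(s)c$, condition \eqref{eqM2} reads $m(u)\in\R_+\theta$.
By Corollary~\ref{corodrift}, $m(u)$ has direction $\theta$, and this determines $u$.
Lemma~\ref{lemcone} now shows that every element of $\Cc$ is an exponential.
In particular such a $u$ exists, and $\Cc$ consists of the non-negative multiples of $x\mapsto\mathrm e^{u\cdot x}c(u)\nu(u)$.

The sequence $M_n$ therefore has a single limit point.
For all $x,k,j$, we conclude that
\[K\big((x,k),(y_n,j)\big)=\frac{M_n(x)_{kj}}{M_n(0)_{1j}}\longrightarrow\mathrm e^{u\cdot x}c(u)_k.\qedhere\]
\end{proof}

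The function $h_{u(\theta)}$ determines $u(\theta)$, hence its drift, hence $\theta$.
So distinct directions give distinct limits, and the first assertion of Theorem~\ref{thmlattice} is proved.

\section{Random walks in free products}\label{SecFree}

Let $\Gamma$ be as in Theorem~\ref{thmfree}.
Let $(X_n)$ be the walk, with kernel $p(x,y)=\mu(x^{-1}y)$ and base point $e$.
Since $\Gamma$ contains a non-abelian free group, it is non-amenable and the walk is transient \cite[Section~12]{WoessBook}.
In particular,
\begin{equation}\label{eqtransient}
\text{no finite set is reached almost surely from every starting point,}
\end{equation}
because such a set would be visited infinitely often.

We give $\Gamma$ the word metric defined by a union of finite symmetric generating sets of the factors.
We fix a ball $B$ centered at $e$ which contains the support of $\mu$.
A \emph{trajectory} is a finite path whose steps have positive probability.

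\subsection{Transitional sets}

The \emph{type} of $g\neq e$ is the index of the factor containing its first letter, and the type of $e$ is $0$.

\begin{definition}
An element $w$ \emph{separates} $x$ from $y$ if $w^{-1}x$ and $w^{-1}y$ have different types.
\end{definition}

In this situation $wB$ is a transitional set, in the terminology of \cite{Derriennic,Dussaule}.

\begin{lem}\label{lemcut}
If $w$ separates $x$ from $y$, then every path from $x$ to $y$ in the Cayley graph contains $w$.
Moreover, every trajectory from $x$ to $y$ has a step with both endpoints in $wB$.
\end{lem}

\begin{proof}
We may take $w=e$.
Along an edge of the Cayley graph, the type can change only if $e$ is an endpoint.
This proves the first claim.
A trajectory from $x$ to $y$ has a step which changes the type.
A geodesic joining the endpoints of this step contains $e$, and its length is at most the radius of $B$.
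\end{proof}

Let $\pi_i(g)$ be the first letter of $g$ if $g$ has type $i$, and $\pi_i(g)=e$ otherwise.
We will meet separation in two forms.
\begin{enumerate}
\item[(S1)] If $w$ is a prefix of $y$ but not of $x$, then $w$ separates $x$ from $y$.
Indeed, if $w$ ends with a letter of $\Gamma_i$, then $w^{-1}x$ has type $i$ and $w^{-1}y$ does not.
\item[(S2)] If $\pi_i(x)\neq\pi_i(y)$, then $\pi_i(x)$ separates $x$ from $y$, and by symmetry so does $\pi_i(y)$.
Indeed, $\pi_i(x)^{-1}y$ has type $i$ and $\pi_i(x)^{-1}x$ does not.
\end{enumerate}

For $V\subset\Gamma$, let $\tau_V$ be the first time $n\geq0$ with $X_n\in V$.
For a non-negative function $h$ on $V$, put
$$R_Vh(x)=\mathbb E_x\big[h(X_{\tau_V});\ \tau_V<\infty\big].$$
By the strong Markov property,
\begin{equation}\label{eqbalayage}
K(x,y)=R_V\big(K(\cdot,y)\big)(x)\quad\text{if every trajectory from $x$ to $y$ meets $V$.}
\end{equation}

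Suppose now that $\Gamma_i$ is infinite, with finite index subgroup $\Z^d$, and let $E=\Gamma_iB$.
The group $\Z^d$ acts freely on $E$ by left multiplication, with finitely many orbits.
Choosing representatives of the orbits, the first one being $e$, identifies $E$ with $\Z^d\times\{1,\dots,N\}$.
If $a_n\in\Gamma_i$ tends to $\theta\in\partial\Gamma_i$ and $b\in B$, then $a_nb$ tends to $\theta$ in this thickened lattice, since the $\Z^d$-coordinates of $a_n$ and $a_nb$ differ by a bounded amount.
For $x,y\in E$, let $Q(x,y)$ be the probability that the walk started at $x$ returns to $E$ and that its first return is at $y$.

\begin{lem}\label{leminduced}
For the walk started at $x\in\Gamma$, we have $X_{\tau_E}\in\pi_i(x)B$ whenever $\tau_E<\infty$.
The kernel $Q$ is irreducible, $\Z^d$-invariant, finitely supported and strictly sub-Markov.
Its Green function is the restriction of $G$ to $E\times E$.
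\end{lem}

\begin{proof}
By (S2) and Lemma~\ref{lemcut}, a step which changes $\pi_i$ starts in $E$.
Hence $\pi_i(X_{\tau_E})=\pi_i(x)$.
For the same reason, a geodesic from any $y$ to any point of $\Gamma_i$ contains $\pi_i(y)$, so that $y\in\pi_i(y)B$ when $y\in E$.
This proves the first claim.
Conditioning on the first step, we deduce that $Q$ is finitely supported.
Irreducibility and invariance are inherited from the walk, and both Green functions count the same visits.

Assume that $Q$ is Markov.
Then the walk started at $e$ almost surely visits $E$ infinitely often, so by irreducibility $E$ is reached almost surely from every point.
By the first claim, $B$ is reached almost surely from every point whose type is not $i$.
Fix a letter $g$ in a factor other than $\Gamma_i$.
If $x$ has type $i$, then $gx$ does not, so $g^{-1}B$ is reached almost surely from $x$.
The finite set $B\cup g^{-1}B$ then contradicts \eqref{eqtransient}.
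\end{proof}

Thus, when $V$ is finite or $V=E$, the quantity $R_Vh(x)$ is a finite linear combination of values of $h$.
For these sets, $R_V$ commutes with pointwise limits.

\subsection{Convergence of Martin kernels}

We begin with an infinite word $\xi$.
Let $w_l$ be its prefix with $l$ letters, and let $V_l=w_lB$.
Let $\Cc_\xi$ be the set of non-negative harmonic functions $h$ such that, for each $x\in\Gamma$,
$$h(x)=R_{V_l}h(x)\quad\text{for all large enough } l .$$

\begin{prop}\label{propword}
The set $\Cc_\xi$ is a half-line $\R_+K_\xi$, where $K_\xi(e)=1$.
If $y_n\to\xi$, then $K(\cdot,y_n)\to K_\xi$.
\end{prop}

\begin{proof}
Let $y_n\to\xi$.
If $l$ exceeds the number of letters of $x$, then by (S1), $w_l$ separates $x$ from $y_n$ for large $n$.
By Lemma~\ref{lemcut} and \eqref{eqbalayage}, every limit point of $K(\cdot,y_n)$ lies in $\Cc_\xi$.
It remains to see that any two non-zero functions $f,h\in\Cc_\xi$ are proportional.

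By \eqref{eqHarnack} and translation invariance, there is a constant $\kappa$, depending only on $\mu$ and $B$, such that
$$\kappa^{-1}t_l\,h\leq f\leq\kappa\, t_l\,h\quad\text{on }V_l,\qquad\text{where } t_l=\frac{f(w_l)}{h(w_l)}.$$
Applying $R_{V_l}$, we see that these inequalities also hold at $e$ and at any given point $x$, once $l$ is large.
Hence $f(x)/h(x)\geq\kappa^{-2}f(e)/h(e)$ for all $x$.
So $\inf f/h>0$ for every pair of non-zero elements of $\Cc_\xi$.
Now let $t=\inf f/h$.
The function $f-th$ belongs to $\Cc_\xi$, and $\inf (f-th)/h=0$.
Therefore $f-th=0$.
\end{proof}

We turn to the points $w\theta$, with $\theta\in\partial\Gamma_i$.
By Lemma~\ref{leminduced}, Proposition~\ref{proplattice} applies to $Q$ and gives a positive $Q$-harmonic function $h_{u(\theta)}$ on $E=\Gamma_iB$.
Define
\begin{equation}\label{eqKtheta}
K_\theta=R_Eh_{u(\theta)},\qquad K_{w\theta}(x)=\frac{K_\theta(w^{-1}x)}{K_\theta(w^{-1})}.
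\end{equation}
Note that $K_\theta$ agrees with $h_{u(\theta)}$ on $E$.

\begin{prop}\label{propsphere}
If $y_n\to w\theta$, then $K(\cdot,y_n)\to K_{w\theta}$.
\end{prop}

\begin{proof}
Since $K(x,y)=K(w^{-1}x,w^{-1}y)/K(w^{-1},w^{-1}y)$, we may take $w=e$.
Then $a_n=\pi_i(y_n)$ tends to $\theta$.
Fix $x\in\Gamma$.
For large $n$, by (S2), $a_n$ separates both $x$ and $e$ from $y_n$.

Suppose first that $x\in E$.
Cutting trajectories at their last visit to $a_nB$ gives
$$G(x',y_n)=\sum_{v\in a_nB}G(x',v)\,\beta_n(v),\qquad x'\in\{x,e\},$$
where $\beta_n(v)$ is the total weight of the trajectories from $v$ to $y_n$ which avoid $a_nB$ after time $0$.
So $K(x,y_n)$ is a convex combination of the numbers $K(x,a_nb)$, $b\in B$.
These are values of the Martin kernel of $Q$, and each of them tends to $h_{u(\theta)}(x)$ by Proposition~\ref{proplattice}.

For general $x$ and large $n$, every trajectory from $x$ to $y_n$ meets $a_nB\subset E$.
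By \eqref{eqbalayage} and the first case,
\[K(x,y_n)=R_E\big(K(\cdot,y_n)\big)(x)\longrightarrow R_Eh_{u(\theta)}(x).\qedhere\]
\end{proof}

\subsection{Separation of boundary points}

\begin{prop}\label{propseparation}
If $\xi\neq\eta$ are boundary points, then $K_\xi\neq K_\eta$.
\end{prop}

\begin{proof}
Assume that $K_\xi=K_\eta=h$.
Let $w_0\in\Gamma$ be the longest common prefix of $\xi$ and $\eta$.
If $\xi=w_0\theta$ and $\eta=w_0\theta'$, with $\theta,\theta'$ in the same sphere $\partial\Gamma_i$, then \eqref{eqKtheta} gives $h_{u(\theta)}=h_{u(\theta')}$.
So $\theta=\theta'$, a contradiction.

In all other cases, choose sequences $y_n\to\xi$ and $y'_n\to\eta$ in $\Gamma$.
We claim that some $w$ separates $y_n$ from $y'_n$ for all large $n$.
If the letters following $w_0$ in $\xi$ and in $\eta$ come from different factors, take $w=w_0$.
If they come from the same set $\Gamma_i\cup\partial\Gamma_i$, then one of them is an element $g$ of $\Gamma_i$, and $w=w_0g$ works by (S1).

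For each $x\in\Gamma$ and each large $n$, the element $w$ then separates $x$ from at least one of $y_n$ and $y'_n$.
Passing to the limit in \eqref{eqbalayage} along a subsequence gives $h(x)=R_{wB}h(x)$.
Since this holds for every $x$, the function $h$ attains its maximum on the finite set $wB$.
By the maximum principle, applied to $\max h-h$, it is constant.
The equality $h=R_{wB}h$ now says that $wB$ is reached almost surely from every point, which contradicts \eqref{eqtransient}.
\end{proof}

Propositions~\ref{propword}, \ref{propsphere} and~\ref{propseparation} establish the two properties of Section~\ref{SecMartin}.
This proves the first assertion of Theorem~\ref{thmfree}.

\section{Minimal Martin boundary}\label{SecMinimal}

The two propositions below complete the proofs of Theorems~\ref{thmlattice} and~\ref{thmfree}.

\begin{prop}\label{propmin1}
In the setting of Section~\ref{SecLattice}, $h_u$ is minimal for every $u\in H$.
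\end{prop}

\begin{proof}
The non-negative harmonic functions $\phi$ with $\sup(\phi/h_u)\leq2\inf(\phi/h_u)$ form an invariant cone, because $h_u$ is an exponential.
All positive exponentials in this cone have exponent $u$.
If $f$ is harmonic and $0\leq f\leq h_u$, then $h_u+f$ belongs to the cone.
By Lemma~\ref{lemcone}, it is a harmonic exponential with exponent $u$, hence a multiple of $h_u$.
\end{proof}

\begin{prop}\label{propmin2}
In the setting of Section~\ref{SecFree}, $K_\xi$ is minimal for every boundary point $\xi$.
\end{prop}

\begin{proof}
Let $f$ be harmonic, with $0\leq f\leq K_\xi$.
By optional stopping, $R_V\phi\leq\phi$ for every non-negative harmonic function $\phi$ and every set $V$.
Applying this to $f$ and to $K_\xi-f$, we find that
\begin{equation}\label{eqhereditary}
R_VK_\xi(x)=K_\xi(x)\quad\Longrightarrow\quad R_Vf(x)=f(x).
\end{equation}
If $\xi$ is an infinite word, it follows that $f\in\Cc_\xi=\R_+K_\xi$.

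Otherwise, since translates of minimal functions are minimal, we may assume that $\xi=\theta\in\partial\Gamma_i$.
Then $K_\theta=R_EK_\theta$, so $f=R_Ef$ by \eqref{eqhereditary}.
For $x\in E$, this gives
$$f(x)=\sum_{y\in\Gamma}p(x,y)\,R_Ef(y)=\sum_{y\in E}Q(x,y)f(y).$$
So the restriction of $f$ to $E$ is $Q$-harmonic, and it lies between $0$ and $h_{u(\theta)}$.
By Proposition~\ref{propmin1}, it equals $t\,h_{u(\theta)}$ for some $t\geq0$.
Therefore $f=R_Ef=tK_\theta$.
\end{proof}

\end{document}
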